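\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ls}{\lesssim}
\newcommand{\Ha}{\mathrm{Ha}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Threshold and decay for 3D anisotropic MHD]{Sharp stability threshold and optimal decay for the 3D incompressible MHD equations with partial dissipation near a background magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the MHD equations in $\R^3$ with viscosity $\mu\p_1^2$ and magnetic diffusion $\eta(\p_1^2+\p_2^2)$ near the field $(0,A,0)$. Let $\Ha=A/\sqrt{\mu\eta}$. We prove global stability for all perturbations of $H^3$-norm at most $\delta\min\{\mu,\eta\}\min\{\Ha^{1/2},\Ha^{3/2}\}$, with an absolute constant $\delta$. Thus a strong enough field stabilizes any given perturbation. For $\mu\le\eta$ this threshold is sharp in all three parameters. Under the localization hypothesis of Lin, Wu and Zhu, but without smallness of the localized norms, we show that every derivative of order at most three, except $\p_3^3$, decays at the rate of the two-dimensional heat kernel. We also identify the asymptotic profile, which shows that all these rates are attained.
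\end{abstract}
\maketitle

\section{Introduction}

This paper asks how large a perturbation a uniform magnetic field can stabilize in a fluid with one-directional viscosity, and how fast such a perturbation decays. We first recall the situation without the field. The Euler equations can amplify small data by an arbitrary factor. With the horizontal viscosity $\Delta_h=\p_1^2+\p_2^2$, small data give global solutions \cite{CDGG}, and localized ones behave like the two-dimensional heat kernel \cite{Fujii}. With the viscosity $\p_1^2$ alone, we know of no global theory for small data in $\R^3$.

A perturbation $U=(u,b)$ of the steady state with zero velocity and magnetic field $Ae_2$ obeys
\begin{equation}\label{MHD}
\begin{cases}
\p_tu+u\cdot\na u+\na p=\mu\p_1^2u+b\cdot\na b+A\p_2b,\qquad x\in\R^3,\ t>0,\\
\p_tb+u\cdot\na b=\eta\Delta_hb+b\cdot\na u+A\p_2u,\\
\na\cdot u=\na\cdot b=0,\qquad U(0)=U_0,
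\end{cases}
\end{equation}
where $\mu,\eta,A>0$. We write $x_h=(x_1,x_2)$, $L^q_vL^p_h=L^q(\R_{x_3};L^p(\R^2_{x_h}))$ and $\|\cdot\|=\|\cdot\|_{L^2(\R^3)}$. The number of horizontal derivatives in $\p^\al$ is $j(\al)=\al_1+\al_2$.

For $A=1$, Lin, Wu and Zhu \cite{LWZ} proved global stability and decay when $U_0\in H^3$,
\begin{equation}\label{loc}
U_0,\ \p_3U_0,\ \p_3^2U_0\in L^2_vL^1_h,
\end{equation}
and all these norms are small; see also \cite{LWZ2}. Our first result gives the admissible size of the data in terms of the Hartmann number. Set
\[
\Ha=\frac A{\sqrt{\mu\eta}},\qquad \nu=\min\{\mu,\eta\},\qquad \ep=\min\{1,\Ha\}.
\]

\begin{theorem}\label{T1}
There are absolute constants $\delta,C>0$ with the following property. Let $\mu,\eta,A>0$, and let $U_0\in H^3(\R^3)$ be divergence free with
\begin{equation}\label{thr}
\|U_0\|_{H^3}\le\delta\,\nu\min\{\Ha^{1/2},\Ha^{3/2}\}.
\end{equation}
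Then \eqref{MHD} has a unique global solution $U\in C([0,\infty);H^3)$, and
\begin{equation}\label{stab}
\sup_{t\ge0}\|U(t)\|_{H^3}^2+\int_0^\infty\big(\mu\|\p_1u\|_{H^3}^2+\eta\|\na_hb\|_{H^3}^2+\nu\ep^2\|\p_2u\|_{H^2}^2\big)dt\le C\|U_0\|_{H^3}^2 .
\end{equation}
Moreover $\|\p^\al U(t)\|\le C(1+\nu\ep^2t)^{-j(\al)/2}\|U_0\|_{H^3}$ for $|\al|\le2$, and $\|U(t)\|_{H^2}\to0$ as $t\to\infty$.
\end{theorem}

The next theorem shows that, for $\mu\le\eta$, the range \eqref{thr} of the estimate \eqref{stab} is optimal up to the constant $\delta$.

\begin{theorem}\label{T2}
For every $K>0$ there is $C_K$ such that, for all $\mu,\eta,A>0$, \eqref{MHD} has a smooth solution on some interval $[0,t_*]$, with nonzero Schwartz data, satisfying
\[
\|U_0\|_{H^3}\le C_K\,\mu\min\{\Ha^{1/2},\Ha^{3/2}\},\qquad \|u(t_*)\|_{H^1}\ge K\|U_0\|_{H^3}.
\]
\end{theorem}

To describe the large-time behavior, let $z^\pm=u\pm b$ be the Els\"asser variables. Let $\Gamma_t(x_h)$ be the Gaussian with Fourier transform $e^{-td(\xi)}$, where $d(\xi)=\frac12(\mu\xi_1^2+\eta|\xi|^2)$ for $\xi\in\R^2$.

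\begin{theorem}\label{T3}
In Theorem \ref{T1} assume also \eqref{loc}, with norms of any size. Then, with $C$ depending on $U_0,\mu,\eta,A$,
\begin{equation}\label{dec}
\|\p^\al U(t)\|\le C(1+t)^{-\frac{1+j(\al)}2}\qquad\text{for all }|\al|\le3,\ \al\ne(0,0,3).
\end{equation}
Furthermore $\|z^\pm(t)-\Gamma_t(x_h\pm Ate_2)(M^\pm(x_3),0)\|=o(t^{-1/2})$, where
\[
M^\pm=\int_{\R^2}z^\pm_{0,h}\,dx_h-\p_3\int_0^\infty\!\!\int_{\R^2}z_3^\mp z_h^\pm\,dx_h\,dt\in L^2(\R).
\]
If $(M^+,M^-)\ne0$, then $\|\p^\al u\|$ and $\|\p^\al b\|$ are both at least $c\,t^{-(1+j(\al))/2}$ for large $t$, with $c>0$. This is the case for all data outside a proper linear subspace.
\end{theorem}

We compare these results with earlier work. The closest is that of Lai, Wu, Zhang and Zhao \cite{LWZZ}. They proved stability for $A=1$ and data small in $H^3$ alone, with an unspecified threshold depending on $\mu$ and $\eta$. They also improved the decay rates for data that are in addition small in \eqref{loc} and in $L^1(\R^3)$. The table lists some decay exponents for $H^3$ data, taken from the arXiv versions and written in our coordinates. A trailing minus sign denotes an arbitrarily small loss.
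\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccccccccc}
&\p_3&\p_1\na_h&\p_2^2&\p_2\p_3&\p_3^2&\p_1^3&\p_1\p_2^2&\p_1\p_3^2&\p_2^3\\ \hline
\text{\cite{LWZ}}&\frac12-&\frac54-&\frac23-&\frac23-&\frac14&&&&\\
\text{\cite{LWZZ}}&\frac12&\frac32&\frac{11}{12}&\frac{11}{12}&\frac38&\frac{23}{12}&\frac{11}{12}&\frac12&\\
\text{Theorem \ref{T3}}&\frac12&\frac32&\frac32&1&\frac12&2&2&1&2
\end{array}
\]
In \cite{LWZZ} the full set of optimal second-order rates requires $H^4$ data and one more localized derivative. That paper also uses $L^1(\R^3)$ to obtain faster decay of $(u_3,b_3)$, which we do not pursue. The profile $M^\pm$ is analogous to those found without a background field by Fujii \cite{Fujii} and Li \cite{Li}.

Large perturbations of a strong field were first treated, for ideal MHD, in \cite{BSS}. In unweighted Sobolev spaces, data of size $A^{1/3}$ were reached by Jiang, Ren and Zhou \cite{JRZ} with full dissipation, and by Wu, Yan, Zhu and Zhu \cite{WYZZ} for a two-dimensional anisotropic system. These two papers, and that of Ding, Pan and Zhu \cite{DPZ}, control the overlap of opposite Alfv\'en waves by an interaction functional of the type introduced by Glimm \cite{Glimm}. We use the same device.

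Two limitations should be noted. Theorem \ref{T2} shows that \eqref{stab} fails above the threshold; it does not show blow-up. For $\mu>\eta$ the sizes in Theorems \ref{T1} and \ref{T2} differ by the factor $\mu/\eta$, so there only the dependence on $\Ha$ is shown to be sharp.

We now outline the proofs. Every nonlinear term contains a product of $z^+$ and $z^-$, and we bound all of them by a single overlap integral $I$. The obstacle is that $\p_2u$ is not dissipated at top order, so the top-order energies of $z^+$ and $z^-$ have no usable separate balance laws. We therefore pair the \emph{total} top-order energy with the lower-order energy of one wave.

For Theorem \ref{T3} the critical term is $z_3^\mp\p_3^3z^\pm$. Estimating its two factors separately gives only the rate $\frac14$ for $\p_3^2U$. We show that $z_3^\mp$ is essentially a superposition of traveling Gaussians, and that the energy of $\p_3^3z^\pm$ crossing them is summable over dyadic times.

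Section \ref{S2} deduces Theorem \ref{T1} from two a priori inequalities and collects anisotropic product estimates. Sections \ref{S3} and \ref{S4} prove the two inequalities. Sections \ref{S5} and \ref{S6} prove Theorems \ref{T2} and \ref{T3}.

\section{Proof of Theorem \ref{T1} and anisotropic inequalities}\label{S2}

In Sections \ref{S2}--\ref{S4} implicit constants are absolute unless stated otherwise. The substitution
\begin{equation}\label{scale}
U(t,x)=\nu\ep^2\,\widetilde U(\nu\ep^2t,\ep x_1,x_2,x_3)
\end{equation}
turns \eqref{MHD}, after dropping tildes, into
\begin{equation}\label{Z}
\p_tz^\pm\mp a\p_2z^\pm+N^\pm+\na^\ep p=\mu_1\p_1^2u\pm(\eta_1\p_1^2+\eta_2\p_2^2)b,\qquad \na^\ep\cdot z^\pm=0 .
\end{equation}
Here $\na^\ep=(\ep\p_1,\p_2,\p_3)$, $N^\pm=z^\mp\cdot\na^\ep z^\pm$, and $(\mu_1,\eta_1,\eta_2,a)=\nu^{-1}(\mu,\eta,\eta/\ep^2,A/\ep^2)$. With $\Lambda=\sqrt{\mu\eta}/(\nu\ep)$ we have
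\begin{equation}\label{par}
1\le\mu_1,\eta_1,\eta_2\le\Lambda^2,\qquad a/\Lambda=\max\{1,\Ha\}.
\end{equation}

Let $\tau=(1+\kappa t)^{1/2}$, where the absolute constant $\kappa\in(0,1)$ is fixed in Section \ref{S3}. Put
\[
Z^\al=\tau^{\om(\al)}\p^\al,\qquad \om(\al)=j(\al)\ \text{ if }|\al|\le2,\qquad \om(\al)=\tfrac23j(\al)\ \text{ if }|\al|=3,
\]
and define
\begin{gather*}
E=\sum_{|\al|\le3}\|Z^\al U\|^2,\qquad D=D_0+\sum_{|\al|\le2}\|\p_2Z^\al u\|^2,\\
D_0=\sum_{|\al|\le3}\big(\mu_1\|\p_1Z^\al u\|^2+\eta_1\|\p_1Z^\al b\|^2+\eta_2\|\p_2Z^\al b\|^2\big).
\end{gather*}
We shall often use that
\begin{equation}\label{wt}
\om(\al+e_i)\ge\om(\al)\quad(|\al|\le2,\ i=1,2),\qquad
\|\p^\al U\|\le\tau^{1-j(\al)}D^{1/2}\quad(|\al|\le3,\ j(\al)\ge1).
\end{equation}
Let $\int'$ denote integration in $(x_1,x_3)$, and let $[f]=(\int'|f|^2)^{1/2}$, a function of $x_2$. The overlap of the two waves is
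\[
I=\int_\R(\rho_2^+\rho_3^-+\rho_2^-\rho_3^+)\,dx_2,\qquad\text{where}\quad\rho_m^\pm=\sum_{|\al|\le m}[Z^\al z^\pm]^2 .
\]
In Sections \ref{S3} and \ref{S4} we prove, for $H^\infty$ solutions of \eqref{Z} of any size,
\begin{align}
\sup_{[0,t]}E+\int_0^tD&\le C_1\Big(E(0)+\int_0^tI\Big),\label{A1}\\
a\int_0^tI&\le C_2\Lambda\Big(E(0)+\int_0^tI\Big)^2.\label{A2}
\end{align}

\begin{proof}[Proof of Theorem \ref{T1}]
The standard energy method (see \cite{MB}) gives a unique local solution in $C([0,T];H^3)$. It depends continuously on the data, retains higher regularity, and continues as long as its $H^3$-norm is bounded. So it suffices to prove the a priori bounds for $H^\infty$ data.

Suppose that $E(0)\le a/(8C_2\Lambda)$. If $\int_0^tI\le E(0)$, then \eqref{A2} gives $\int_0^tI\le E(0)/2$. By continuity and \eqref{A1}, the solution of \eqref{Z} is global and
\begin{equation}\label{glob}
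\sup_{t\ge0}E+\int_0^\infty(D+I)\ls E(0).
\end{equation}
In the original variables the condition on $E(0)$ reads
\begin{equation}\label{cond}
\sum_{|\al|\le3}\ep^{-2\al_1}\|\p^\al U\|^2\le(8C_2)^{-1}\nu^2\min\{\Ha,\Ha^3\}.
\end{equation}
For $\Ha\ge1$ this holds at $t_0=0$ by \eqref{thr}.

For $\Ha<1$ we first use the smoothing in $x_1$. In the original variables let $\theta=(1+\nu t/3)^{1/2}$ and $F=\sum_{|\al|\le3}\theta^{2\al_1}\|\p^\al U\|^2$. In $F'$ the derivatives of the weights are absorbed by the $x_1$-dissipation, and the terms containing $A$ cancel. The usual $H^3$ commutator estimate in the variables $(x_1/\theta,x_2,x_3)$ then gives $F'\ls\theta^{-1/2}F^{3/2}$. Define $t_0$ by $\theta(t_0)=1/\ep$. Then $t_0\le3/(\nu\ep^2)$ and $\int_0^{t_0}\theta^{-1/2}\ls\nu^{-1}\ep^{-3/2}$. For small $\delta$, therefore, $F$ and the integrated dissipation are $O(\|U_0\|_{H^3}^2)$ on $[0,t_0]$, and \eqref{cond} holds at $t_0$.

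In both cases we apply \eqref{glob} from time $t_0$ on and undo \eqref{scale}. This gives \eqref{stab} and the stated rates.

It remains to show that $U\to0$; here constants may depend on the solution. Lemma \ref{prod} below gives $\|N^\pm\|_X\ls\tau^{-1/2}I^{1/2}$. Let $\Pi$ project onto the horizontal frequencies below $Kt^{-1/2}$. The linear flow does not increase the $L^2$-norm, so Duhamel's formula and Bernstein's inequality in $x_1$ give
\[
\|\Pi U(t)\|\ls\|\Pi U(0)\|+K^{1/2}t^{-1/4}\int_0^t(1+s)^{-1/4}I^{1/2}ds .
\]
This tends to zero because $I\in L^1$. Also $\|(1-\Pi)U(t)\|\le K^{-1}t^{1/2}\|\na_hU\|\ls K^{-1}$. As $K$ is arbitrary, $\|U(t)\|\to0$, and interpolation gives convergence in $H^2$.
\end{proof}

Let $X=L^2_{x_2}L^1_{x_1}L^2_{x_3}$, with the norm in $x_3$ taken first. Then
\begin{equation}\label{Xd}
\int|fg|\,dx\ls\|f\|_X\|g\|^{1/2}\|\p_1g\|^{1/2}.
\end{equation}

\begin{lemma}\label{prod}
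For products of arbitrary components,
\begin{align}
\|z^\mp\,\p^\ga z^\pm\|+\tau\|z_3^\mp\,\p^\ga z^\pm\|&\ls\tau^{-\om(\ga)}I^{1/2},&&|\ga|\le3,\label{p1}\\
\|\p^\be z^\mp\,\p^\ga z^\pm\|&\ls\tau^{-j(\be)-j(\ga)}I^{1/2},&&|\be|=1,\ |\ga|\le2,\label{p2}\\
\|\p^\be z^\mp\,\p^\ga z^\pm\|_X&\ls\tau^{-j(\be)-\om(\ga)}I^{1/2},&&|\be|\le1,\ |\ga|\le3,\label{p3}\\
\|\p^\be z^\mp\,\p^\ga z^\pm\|_X&\ls\tau^{-\frac56(j(\be)+j(\ga))}I^{1/2},&&|\be|=|\ga|=2,\label{p4}\\
\|\na_hz_3^\mp\,\p_3z^\pm\|&\ls\tau^{-2}I^{1/2}.\label{p5}
\end{align}
If $\be_3=0$ and the first factor is $\p^\be z_3^\mp$, then \eqref{p3} holds with an extra factor $\tau^{-1/2}$.
\end{lemma}

\begin{proof}
Fix $x_2$. The inequality $\|f\|_{L^\infty(\R)}^2\le2\|f\|_{L^2}\|f'\|_{L^2}$ gives
\begin{gather*}
\|f\|_{L^\infty_{x_1,x_3}}\ls\big([f][\p_1f][\p_3f][\p_1\p_3f]\big)^{1/4},\qquad
[fg]\ls\big([f][\p_3f][g][\p_1g]\big)^{1/2},\\
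\|fg\|_{L^1_{x_1}L^2_{x_3}}\ls[f]^{1/2}[\p_3f]^{1/2}[g].
\end{gather*}
Since $\p_3z_3=-\ep\p_1z_1-\p_2z_2$, the first inequality gives $|z^\mp|+\tau|z_3^\mp|\ls(\rho_2^\mp)^{1/2}$, and \eqref{p1} follows.

For $f=\p^\be z^\mp$, the quantity $[f]^{1/2}[\p_3f]^{1/2}$ is at most $\tau^{-j(\be)}(\rho_2^\mp)^{1/2}$ if $|\be|\le1$, and at most $\tau^{-\frac56j(\be)}(\rho_3^\mp)^{1/2}$ if $|\be|=2$. For $f=\p^\be z_3^\mp$ with $|\be|\le1$ and $\be_3=0$, incompressibility gains $\tau^{-1/2}$. For $g=\p^\ga z^\pm$ with $|\ga|\le2$, \eqref{wt} gives $[g]^{1/2}[\p_1g]^{1/2}\le\tau^{-j(\ga)}(\rho_3^\pm)^{1/2}$, with a gain $\tau^{-1/2}$ if $\ga=e_3$. Insert these bounds in the other two inequalities and take the $L^2$-norm in $x_2$.
\end{proof}

\section{Estimate for $E(t)$}\label{S3}

\begin{proposition}\label{PE}
Inequality \eqref{A1} holds if $\kappa$ is a sufficiently small absolute constant.
\end{proposition}

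The proof uses two lemmas. The first treats the nonlinear terms at fixed $x_2$, which is the form needed again in Section \ref{S4}. Let $R_\al^\pm=\p^\al N^\pm-z^\mp\cdot\na^\ep\p^\al z^\pm$.

\begin{lemma}\label{NL}
For $|\al|\le3$,
\[
\int'Z^\al(N^\pm+\na^\ep p)\cdot Z^\al z^\pm=\p_2\int'Q_\al^\pm\cdot Z^\al z^\pm+r_\al^\pm,
\]
where
\[
\|Q_\al^\pm\|\ls I^{1/2},\qquad\|r_\al^\pm\|_{L^1(\R)}\ls I^{1/2}(D+\tau^{-8/3}E)^{1/2}.
\]
For $|\al|\le2$ we also have $\|\p_2Q_\al^\pm\|+\|Z^\al N^\pm\|\ls I^{1/2}$.
\end{lemma}

\begin{proof}
The transport term and the pressure contribute $\frac12z_2^\mp Z^\al z^\pm+(Z^\al p)e_2$ to $Q^\pm_\al$. The pressure is a bounded Fourier multiplier applied to $z^+\otimes z^-$. So the bounds on this contribution follow from \eqref{p1}, \eqref{p2} and \eqref{wt}. The same estimates bound $Z^\al N^\pm$; for the term $z_3^\mp\p_3Z^\al z^\pm$ we use $j(\al)\le1+\om(\al+e_3)$.

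Write $j=j(\al)$ and $\om=\om(\al)$. We claim that, with one exception, each term of $R^\pm_\al$ has $X$-norm $O(\tau^{-\sigma}I^{1/2})$, where
\[
\sigma=\tfrac23\quad(j=0),\qquad\sigma=j+\tfrac12\quad(j\ge1,\ |\al|\le2),\qquad\sigma=\tfrac{j+1}2\quad(j\ge1,\ |\al|=3).
\]
Such terms can be put into $r_\al^\pm$. Indeed, for $j\ge1$, \eqref{Xd} and \eqref{wt} bound their contribution by
\[
\tau^{\om-\sigma+(\om+1-j)/2}I^{1/2}D^{1/2}=I^{1/2}D^{1/2}.
\]
For $j=0$ we get
\begin{equation}\label{Rv}
\int|R^\pm_\al||\p^\al z^\pm|\,dx\ls\tau^{-2/3}I^{1/2}E^{1/4}D^{1/4}\ls I^{1/2}(D+\tau^{-8/3}E)^{1/2}.
\end{equation}

Up to bounded factors, the terms of $R_\al^\pm$ are $\p^\be z_i^\mp\,\p_i\p^{\al-\be}z^\pm$ with $0\ne\be\le\al$. Suppose first that $i\le2$ or $\be_3\ge1$. After using incompressibility if $i=3$, the term has $j+1$ horizontal derivatives. Then \eqref{p3} and \eqref{p4} give the exponent $j+1$ if $|\al|\le2$, and at least $\frac23(j+1)$ if $|\al|=3$. Both are at least $\sigma$.

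Now let $i=3$ and $\be_3=0$, so that $j\ge|\be|$. If $|\al|=3$, the exponents for $|\be|=1,2,3$ are $1+\frac23(j-1)$, $\frac56j$ and $2$. Each is at least $\frac{j+1}2$. If $|\al|\le2$ and $|\be|=1$, the last assertion of Lemma \ref{prod} gives $j+\frac12$.

The exception is $\al=\be=e_k+e_l$ with $k,l\le2$. We write
\[
\tau^2\p_k\p_lz_3^\mp\,\p_3z^\pm=\p_kQ'-\tau^2\p_lz_3^\mp\,\p_k\p_3z^\pm,\qquad Q'=\tau^2\p_lz_3^\mp\,\p_3z^\pm .
\]
The last term is of the kind just treated. By \eqref{p5} and \eqref{p2}, $\|Q'\|+\|\p_2Q'\|\ls I^{1/2}$. Moving $\p_k$ onto $Z^\al z^\pm$ adds $Q'$ to $Q_\al^\pm$ when $k=2$, and leaves a remainder of $L^1$-norm $O(I^{1/2}D^{1/2})$.
\end{proof}

The second lemma uses the inner product from \cite{LWZ} to recover the dissipation of $\p_2u$.

\begin{lemma}\label{cross}
The quantity $\mathcal C=a^{-1}\sum_{|\al|\le2}(\p_2Z^\al u,Z^\al b)$ satisfies $|\mathcal C|\le E$ and
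\[
\mathcal C'\ge\tfrac12(D-D_0)-C(D_0+I).
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{wt} and $a\ge1$. In $\mathcal C'$ the coupling terms give $\sum(\|\p_2Z^\al u\|^2-\|\p_2Z^\al b\|^2)$, and the pressure drops out. By \eqref{par} and \eqref{wt},
\[
a^{-1}\mu_1\|\p_1\p_2Z^\al u\|\|\p_1Z^\al b\|\le D_0,\qquad a^{-1}\eta_i\|\p_i^2Z^\al b\|\le D_0^{1/2}.
\]
The weight depends on time only if $j(\al)\ge1$, and then $\|Z^\al b\|\le\tau D_0^{1/2}$. Hence its derivative contributes $O(D_0^{1/2}D^{1/2})$. The nonlinear terms are $O(I^{1/2}D^{1/2})$ by Lemma \ref{NL}, after an integration by parts in $x_2$. Young's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PE}]
By \eqref{wt}, the derivatives of the weights contribute $\kappa\tau^{-2}\sum\om(\al)\|Z^\al U\|^2\ls\kappa D$ to $E'$. Lemma \ref{NL} therefore gives
\[
E'+2D_0\le C\kappa D+CI^{1/2}(D+\tau^{-8/3}E)^{1/2}.
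\]
Choose first $\theta\in(0,\frac12)$ and then $\kappa$ small. By Lemma \ref{cross},
\[
(E-\theta\mathcal C)'+cD\ls I+\tau^{-8/3}E .
\]
Since $\tau^{-8/3}$ is integrable in time, Gronwall's inequality yields \eqref{A1}.
\end{proof}

\section{Estimate for $I(t)$}\label{S4}

\begin{proposition}
Inequality \eqref{A2} holds.
\end{proposition}

\begin{proof}
Let $\rho=\rho_3^++\rho_3^-$, $\rho^b=\sum_{|\al|\le3}[Z^\al b]^2$ and $G=D+I+\tau^{-8/3}E$. Equation \eqref{Z} and Lemma \ref{NL} give the balance laws
\[
(\p_t+a\p_2)\rho_2^-=\p_2J+r_1,\qquad\p_t\rho-a\p_2(\rho_3^+-\rho_3^-)=\p_2K+r_2,
\]
with
\begin{align*}
J&=-2\sum_{|\al|\le2}\int'Z^\al z^-\cdot(Q_\al^-+\eta_2\p_2Z^\al b),\\
K&=\sum_{|\al|\le3}\int'\Big(4\eta_2Z^\al b\cdot\p_2Z^\al b-2\sum_\pm Q_\al^\pm\cdot Z^\al z^\pm\Big).
\end{align*}
The dissipative part of $r_2$ has $L^1$-norm $4D_0$. That of $r_1$ consists of the terms $\mu_1\int'\p_1Z^\al z^-\cdot\p_1Z^\al u$ and $\eta_i\int'\p_iZ^\al z^-\cdot\p_iZ^\al b$ with $|\al|\le2$. Hence, by \eqref{par}, \eqref{wt} and Lemma \ref{NL},
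\begin{gather*}
\|r_1\|_{L^1}+\|r_2\|_{L^1}\ls\Lambda G,\qquad\|K\|_{L^1}\ls\Lambda(EG)^{1/2},\qquad\|\rho_2^-\|_{L^\infty}+\|\rho^b\|_{L^\infty}\ls(ED)^{1/2},\\
|J|\le(\rho_2^-)^{1/2}q\quad\text{with}\quad\|q\|_{L^2}+\|q\|_{L^\infty}\ls\Lambda G^{1/2}.
\end{gather*}
With $\psi=\int_{-\infty}^{x_2}\rho_2^-$ and all integrals in $x_2$,
\[
\frac d{dt}\int\psi\rho+2a\int\rho_2^-\rho_3^+=\int J\rho-\int\rho_2^-K+\int\Big(\rho\int_{-\infty}^{x_2}r_1+\psi r_2\Big).
\]
The last two terms are $O(\Lambda EG)$. We have no $L^\infty$ bound for $\rho$ to use in the first. However, $z^-=z^+-2b$ gives $\rho\ls\rho_3^++\rho^b$, and so
\[
\int|J|\rho\ls\|q\|_{L^\infty}I^{1/2}E^{1/2}+\|\rho^b\|_{L^\infty}E^{1/2}\|q\|_{L^2}\ls\Lambda(EGI)^{1/2}+\Lambda EG .
\]
The weight $\int_{x_2}^\infty\rho_2^+$ produces $2a\int\rho_2^+\rho_3^-$ in the same way. Let $\Psi$ be the sum of the two functionals, so that $0\le\Psi\ls E^2$. Young's inequality and $\Lambda\le a$ give
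\[
\Psi'+aI\ls\Lambda EG .
\]
Integrating and using \eqref{A1} proves \eqref{A2}.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S5}

We compare the solution with a columnar Euler vortex that winds up its own axial velocity. Let $R\ge1$ and set
\[
(i,\ell,\lambda)=(2,\,R\,\Ha,\,R\mu)\quad\text{if }\Ha\ge1,\qquad(i,\ell,\lambda)=(1,\,R/\Ha,\,R\mu\Ha^2)\quad\text{if }\Ha<1 .
\]
Write $U(t,x)=\lambda\widetilde U(\lambda t,y)$, where $y_i=x_i/\ell$ and the other variables are unchanged. Then $\widetilde U$ solves \eqref{MHD} with coefficients $(\mu,\eta,A)/\lambda$ and with $\p_i$ replaced by $\ell^{-1}\p_i$. Call the resulting gradient $\na^\ell$. In both cases the viscous term is $c\,\p_1^2\widetilde u$ with $c\le1/R$.

Let $(r,\varphi)$ be polar coordinates in the plane orthogonal to $e_i$. Fix $f,\Omega\in C_c^\infty(0,\infty)$ with $f\Omega'\not\equiv0$, and a nonzero $\chi=\chi(y_i)\in C_c^\infty(\R)$. Put
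\[
\Theta=\chi f(r)\sin\big(\varphi-s\chi\Omega(r)\big),\qquad v=(\chi\Omega-\ell^{-1}\p_i\Theta)\,re_\varphi+(\p_\varphi\Theta)\,e_i .
\]
Then $\na^\ell\cdot v=0$. For $0\le s\le T$, the field $v$ solves the Euler equations for $\na^\ell$, with pressure $-\chi^2\int_r^\infty r'\Omega(r')^2dr'$, up to an error $O_T(1/R)$ in every $H^m$.

Let $v^R$ be obtained from $v$ by smoothly removing the frequencies $|\xi_1|\ls1/R$. Then $v^R-v$ and its time derivative are $O_T(R^{-1/2})$ in every $H^m$. So $v^R$ solves the Euler equations up to $O_T(R^{-1/2})$. Also $v^R=\p_1v'$ with $\|v'\|_{H^4}\le C_TR$.

Take $\widetilde U(0)=(v^R(0),0)$ and let $Y=\|\widetilde U-(v^R,0)\|_{H^3}^2$. In the energy estimate for $Y$, the only coupling term that does not cancel is $\frac A\lambda(\p_2^\ell v^R,\widetilde b)_{H^3}$. Integrate it by parts in $y_2$ if $\Ha<1$, and in $y_1$, using $v^R=\p_1v'$, if $\Ha\ge1$. It is then at most
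\[
\frac\eta\lambda\|\na_h^\ell\widetilde b\|_{H^3}^2+C_T\frac{A^2}{\eta\lambda}\min\{1,\Ha^{-2}\}=\frac\eta\lambda\|\na^\ell_h\widetilde b\|_{H^3}^2+\frac{C_T}R .
\]
The commutator estimates are uniform in $\ell\ge1$, so $Y'\le C_T(Y+Y^{3/2}+R^{-1})$ and $Y(0)=0$. For $R\ge R(T)$ the solution thus exists on $[0,T]$, with $Y\le C_T/R$.

Since $\|\p_r\p_\varphi\Theta(T)\|\ge cT-C$, we obtain, for $R(T)$ large and with $c,C$ independent of $T$,
\[
\|U_0\|_{H^3}\le C\lambda\sqrt\ell,\qquad\|u(T/\lambda)\|_{H^1}\ge(cT-C)\lambda\sqrt\ell .
\]
Finally $\lambda\sqrt\ell=R^{3/2}\mu\min\{\Ha^{1/2},\Ha^{3/2}\}$. Choose $T=T(K)$ and then $R=R(T)$. \qed

\section{Proof of Theorem \ref{T3}}\label{S6}

We return to the original variables. Constants may now depend on the solution and on $\mu,\eta,A$. Write $\br t=1+t$ and $z=(z^+,z^-)$. A hat denotes the Fourier transform in $x_h$, with dual variable $\xi\in\R^2$. Define $E,D,I$ as before, with $\tau=\br t^{1/2}$ and unit coefficients. Lemma \ref{prod} and \eqref{Rv} still apply, since they use only incompressibility. Energy identities for $H^3$ solutions are justified by mollification, because $U$ is Lipschitz. Set
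\[
V=\sum_{k\le2}\|\p_3^kU\|,\qquad W=\|\na_h^2U\|,\qquad\Phi=\|z_3\|_{L^\infty_vL^2_h}.
\]
By \eqref{glob}, \eqref{wt} and Theorem \ref{T1},
\begin{equation}\label{known}
\|\p^\al U\|\ls\br t^{-\om(\al)/2},\qquad\|\na_h^3U\|\ls\br t^{-1}D^{1/2},\qquad D,I\in L^1(0,\infty),\qquad V\to0 .
\end{equation}
Sobolev's inequalities and horizontal scaling give
\begin{equation}\label{int}
\|U\|_{L^\infty}+\|\na_hU\|+\|\na_h\p_3U\|\ls(VW)^{1/2},\qquad\|U\|_{L^\infty_vL^4_h}+\|\p_3U\|_{L^2_vL^4_h}\ls V^{3/4}W^{1/4}.
\end{equation}
Every divergence-free field $v$ satisfies
\begin{equation}\label{sol}
\sup_{x_3}|\widehat v_3(\xi,x_3)|\ls|\xi|^{1/2}\|\widehat v(\xi,\cdot)\|_{L^2(\R)} .
\end{equation}
Consequently
\begin{equation}\label{z3}
\begin{gathered}
\|z_3\|_{L^\infty}\ls V^{1/4}W^{3/4},\qquad\|\na_hz_3\|_{L^\infty_vL^4_h}\ls W,\\
\|\na_hz_3\|_{L^\infty}+\|\na_h^2z_3\|_{L^\infty_vL^2_h}\ls\big(W\|\na_h^3U\|\big)^{1/2}\ls\br t^{-1}\min\{1,D^{1/4}\}.
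\end{gathered}
\end{equation}

\subsection{Integral representation and bounds for the kernels}

Let $\mathbb P$ be the Leray projection and $N=(z^-\cdot\na z^+,z^+\cdot\na z^-)$. Then
\begin{equation}\label{Duh}
z(t)=e^{tL}z_0-\int_0^te^{(t-s)L}\mathbb PN\,ds .
\end{equation}
The horizontal multiplier $L$ acts on the index $\pm$ and commutes with $\mathbb P$. Its symbol is
\[
L=L_0-d'\sigma_1,\qquad L_0=iA\xi_2\sigma_3-d,\qquad d'=\tfrac12(\mu\xi_1^2-\eta|\xi|^2),
\]
where $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. Let $P$ be convolution with $\Gamma_1$. Then $Pe^{tL_0}$ acts on the $\pm$ component by convolution with $\Gamma_{1+t}(x_h\pm Ate_2)$. Let $K_t$ be the kernel of $P(e^{tL}-e^{tL_0})$.

\begin{lemma}
We have $|e^{tL(\xi)}|\ls e^{-ct\min\{1,|\xi|^2\}}$. For $1\le q\le2$ and integers $m\ge0$,
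\begin{gather}
\|\na_h^mPe^{tL}f\|_{L^2_h}\ls\br t^{-\frac m2-\frac1q+\frac12}\|f\|_{L^q_h},\label{heat}\\
\big\|(1+|x_1|\br t^{-1/2})\na_h^mK_t\big\|_{L^2_h}\ls\br t^{-\frac34-\frac m2}.\label{wake}
\end{gather}
\end{lemma}

\begin{proof}
For small $\theta>0$, the form $|\widehat u|^2+|\widehat b|^2-\theta\frac{\xi_2}{1+\xi_2^2}\mathrm{Re}(i\widehat u\cdot\overline{\widehat b})$ is comparable to $|\widehat U|^2$. Along the linear flow its derivative is at most $-c\big(\xi_1^2+\frac{\xi_2^2}{1+\xi_2^2}\big)|\widehat U|^2$. This proves the first bound (compare \cite{LWZ}), and \eqref{heat} follows by the Hausdorff--Young inequality. By Duhamel's formula, $\p_{\xi_1}e^{tL}$ obeys the same bound multiplied by $t|\xi|$.

Let $B=\frac{d'}{2iA\xi_2}\sigma_3\sigma_1$. Then $L(1+B)-(1+B)L_0=-d'\sigma_1B$, and so
\[
e^{tL}-e^{tL_0}=Be^{tL_0}-e^{tL}B-\int_0^te^{(t-s)L}d'\sigma_1Be^{sL_0}ds .
\]
Using this identity when $|\xi_2|\ge|\xi|^2$, we find for $|\xi|\le1$
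\[
|\widehat K_t|+|\xi||\p_{\xi_1}\widehat K_t|\ls\min\{1,|\xi|^2/|\xi_2|\}\,e^{-ct|\xi|^2}.
\]
The square of the minimum has angular average $O(|\xi|)$. The region $|\xi|\ge1$ contributes $O(e^{-ct})$. Plancherel's theorem now gives \eqref{wake}.
\end{proof}

The third component has extra structure. Put $F_{kl}=z_k^\mp z_l^\pm$ and sum over $k,l\le2$. Using $\p_3^2=\Delta-\Delta_h$, we find $(\mathbb PN^\pm)_3=-\na_h\cdot\mathcal F^\pm+\mathcal R^\pm$, where $\mathcal F^\pm=z_3^\mp z_h^\pm$ and
\[
\mathcal R^\pm=-\p_3\Delta^{-1}(\p_k\p_lF_{kl}-\Delta_hF_{33})+\Delta_h\Delta^{-1}\p_k(F_{k3}+F_{3k}).
\]
Hence
\begin{equation}\label{rep}
z_3=(1-P)z_3+Pe^{tL}z_{0,3}+\int_0^tPe^{(t-s)L}(\na_h\cdot\mathcal F-\mathcal R)\,ds .
\end{equation}
The first term is bounded in $L^\infty_vL^2_h$ by the second line of \eqref{z3}. The operator $\Delta^{-1}$ has kernel $-e^{-|\xi||x_3|}/(2|\xi|)$ in $x_3$, so $|\widehat{\mathcal R}(\xi,x_3)|\ls|\xi|^2\int|\widehat F(\xi,y)|dy$. Thus, for $m=0,1$ and $1\le q\le2$,
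\begin{equation}\label{Rb}
\|Pe^{tL}\mathcal R\|_{L^\infty_vL^2_h}\ls\br t^{-\frac{2-m}2-\frac1q+\frac12}\|\na_h^mF\|_{L^1_vL^q_h}.
\end{equation}
For the initial data, let $x_3$ lie in an interval $J$. Compare $z_{0,3}$ with its mean over $J$ and use $\p_3z_{0,3}=-\na_h\cdot z_{0,h}$. For any horizontal kernel $k\in H^1(\R^2)$ this gives
\begin{equation}\label{avg}
|k*z_{0,3}(\cdot,x_3)|\ls\big(|k|+|J||\na_hk|\big)*\frac1{|J|}\int_J|z_0(\cdot,y)|\,dy .
\end{equation}
Taking $|J|=\br t^{1/2}$ shows that $\|Pe^{tL}z_{0,3}\|_{L^\infty_vL^2_h}\ls\br t^{-3/4}$.

\subsection{Vertical derivatives}

\begin{proposition}\label{PV}
$V(t)\ls\br t^{-1/2}$.
\end{proposition}

We need two lemmas. The first gives preliminary rates and isolates the critical term
\[
S_k(t)=\Big\|\int_0^tPe^{(t-s)L}\big(z_3^\mp\p_3^{k+1}z^\pm\big)_\pm ds\Big\|,\qquad k=0,1,2 .
\]

\begin{lemma}\label{pre}
For $k\le2$,
\begin{equation}\label{Vi}
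\|\p_3^kU(t)\|\ls\br t^{-\frac12}+S_k(t)+\int_0^t\big(\br{t-s}^{-\frac12}\br s^{-\frac12}+\br{t-s}^{-\frac34}\br s^{-\frac14}\big)V^{\frac32}ds .
\end{equation}
Moreover
\[
\Phi\ls\br t^{-3/4},\qquad V\ls\br t^{-1/4},\qquad\|U\|+\|\p_3U\|\ls\br t^{-3/8},\qquad\|\na_hU\|\ls\br t^{-11/16}.
\]
\end{lemma}

\begin{proof}
We have $\|N\|_{H^2}\ls\|U\|_{L^\infty}\|U\|_{H^3}\ls\br t^{-1/2}$. So the frequencies $|\xi|\ge1$ contribute $O(\br t^{-1/2})$ to \eqref{Vi}, and it suffices to estimate $P\p_3^kz$. By Leibniz' rule and incompressibility,
\[
\p_3^kN^\pm=z_3^\mp\p_3^{k+1}z^\pm+\na_h\cdot(z_h^\mp\otimes\p_3^kz^\pm)+F',
\]
where $F'$ is a sum of products $\na_h\p_3^iz\,\p_3^{k-i}z$ with $i\le\min\{1,k\}$. By \eqref{known} and \eqref{int},
\[
\|F'\|_{L^2_vL^1_h}\ls\br t^{-1/2}V^{3/2},\qquad\|z_h\otimes\p_3^kz\|_{L^2_vL^{4/3}_h}\ls\br t^{-1/4}V^{7/4}.
\]
Now \eqref{heat} gives \eqref{Vi}. It also gives $S_k\ls\int_0^t\br{t-s}^{-1/2}\Phi\|\p_3^{k+1}U\|ds$.

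Next use \eqref{rep} with $q=4/3$, and with $m=1$ in \eqref{Rb}. Since $\|\na_hF\|_{L^1_vL^{4/3}_h}\ls V^{5/4}W^{3/4}$,
\begin{equation}\label{Phi}
\Phi(t)\ls\br t^{-\frac34}+\int_0^t\br{t-s}^{-\frac34}\big(\br s^{-\frac14}V^{\frac34}\Phi+\br s^{-\frac34}V^{\frac54}\big)ds .
\end{equation}
Let $\bar V$ and $\bar\Phi$ be the suprema over $[0,t]$ of $\br s^{2/9}V$ and $\br s^{1/2+2/9}\Phi$. Since $V\to0$, for every $\theta>0$ these inequalities give
\[
\bar V\le C_\theta+\theta\bar V+C\bar\Phi,\qquad\bar\Phi\le C_\theta+\theta(\bar\Phi+\bar V).
\]
Hence $\bar V$ and $\bar\Phi$ are bounded. The bracket in \eqref{Phi} is then $O(\br s^{-37/36})$, so $\Phi\ls\br t^{-3/4}$. By \eqref{Vi}, $V\ls\br t^{-1/4}$. It follows that $S_0+S_1\ls\br t^{-1/2}\log(2+t)$, and \eqref{Vi} gives the rate $\frac38$ for $k\le1$. Finally $\|\na_hU\|^2\le\|U\|W$.
\end{proof}

The second lemma is the main point of this subsection. Here $T$ runs over $1,2,4,\dots$ and $n$ over $\mathbb Z$. Fix $l\in\{1,2,3\}$, and let
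\[
g^\pm=\p_3^lz^\pm,\qquad\ga_n^\pm(t,x_h)=\|g^\pm(t,x_h,\cdot)\|_{L^2(n,n+1)} .
\]

\begin{lemma}\label{flux}
There are numbers $m_{T,n}$ with $\sum_{T,n}m_{T,n}<\infty$ such that, for all $y\in\R^2$,
\[
\sup_{T\le t\le2T}\int_{|x_1-y_1|\le\sqrt T}(\ga_n^\pm)^2dx_h+\frac1{\sqrt T}\int_T^{2T}\!\!\int_{|x_h-y\mp Ate_2|\le\sqrt T}(\ga_n^\pm)^2dx_h\,dt\le m_{T,n}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the local energy identity.} With $\varrho=|g^+|^2+|g^-|^2$,
\[
\p_t\varrho-A\p_2(|g^+|^2-|g^-|^2)=\na_h\cdot\mathsf F+\p_3\mathsf f+\mathsf s,\qquad\mathsf f=-\sum_\pm\big(z_3^\mp|g^\pm|^2+2g_3^\pm\p_3^lp\big).
\]
Here $|\mathsf F|+|\p_1\varrho|\ls\varrho^{1/2}q$, where
\[
q=|\p_1\p_3^lu|+|\na_h\p_3^lb|+|\p_3^lp|+\sum_\pm|z^\mp||g^\pm| .
\]
We have $\|q\|^2\ls D+I\in L^1$. The term $\mathsf s$ consists of the dissipation and the commutator, and it lies in $L^1_{t,x}$ by \eqref{Rv}.

We check that $\mathsf f\in L^1_{t,x}$. Incompressibility gives $\|g_3\|\|\p_3^lp\|\ls(DI)^{1/2}$. By Lemma \ref{pre} and \eqref{z3},
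\[
\sup_{x_2,x_3}\|z_3\|_{L^2_{x_1}}\ls\Phi^{3/4}\|\na_h^2z_3\|_{L^\infty_vL^2_h}^{1/4}\ls\br t^{-13/16}.
\]
Hence $\int|z_3||g|^2dx\ls\br t^{-13/16}\|g\|^{3/2}\|\p_1g\|^{1/2}\ls\br t^{-13/16}D^{1/4}$, which is integrable.

Take $\chi\in C_c^\infty(\R)$ with $\chi\ge1_{[0,1]}$. Let $\varrho_n^\pm=\int\chi(x_3-n)|g^\pm|^2dx_3$ and $\varrho_n=\varrho_n^++\varrho_n^-$. Then there are functions $q_n(t,x_h)$ such that
\begin{equation}\label{le}
\p_t\varrho_n-A\p_2(\varrho_n^+-\varrho_n^-)=\na_h\cdot\mathsf F_n+\mathsf s_n,\qquad|\mathsf F_n|+|\p_1\varrho_n|\le\varrho_n^{1/2}q_n,\qquad|\mathsf s_n|\le q_n^2,
\end{equation}
and $\mathsf d_n(t)=\int q_n^2dx_h$ satisfies $\sum_n\int_0^\infty\mathsf d_n<\infty$.

\emph{Step 2: strips.} Fix $n$, let $\zeta(s)=e^{-|s|}$, and define
\[
m(t,R)=\sup_{y_1}\int\zeta\big((x_1-y_1)/R\big)\varrho_n(t)\,dx_h,\qquad m_T=\sup_{T\le t\le2T}m(t,\sqrt T).
\]
By \eqref{le}, $|\frac d{dt}\int\zeta\varrho_n|\le R^{-2}\int\zeta\varrho_n+2\mathsf d_n$. So, in both time directions,
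\begin{equation}\label{mt}
m(t,R)\le e^{|t-t'|/R^2}\Big(m(t',R)+2\Big|\int_t^{t'}\mathsf d_n\Big|\Big).
\end{equation}
The function $\phi(x_1)=\int\varrho_ndx_2$ satisfies $|\phi'|\le\phi^{1/2}\|q_n\|_{L^2_{x_2}}$. Averaging over an interval of length $R'$ gives $\sup\phi\ls m(t,R')/R'+R'\mathsf d_n$. Therefore
\begin{equation}\label{mR}
m(t,R)\ls\frac R{R'}\,m(t,R')+RR'\,\mathsf d_n(t).
\end{equation}

Let $K\ge2$ be a power of $2$. Choose $t_*\in[T,2T]$ with $T\mathsf d_n(t_*)\le\int_T^{2T}\mathsf d_n$. Apply \eqref{mt} to move to $t_*$, then \eqref{mR} with $R'=K\sqrt T$, and then \eqref{mt} to move to time $K^2T$. With $C$ independent of $K$, the result is
\[
m_T\le\frac CK\,m_{K^2T}+CK\int_T^{K^2T}\mathsf d_n .
\]
Fix $K\ge2C$. The sequence $m_T$ is bounded, so iterating and summing give $\sum_Tm_T\ls\int_0^\infty\mathsf d_n$.

\emph{Step 3: flux.} Test \eqref{le} with
\[
\zeta\Big(\frac{x_1-y_1}{\sqrt T}\Big)\,\vartheta\Big(\frac{x_2-y_2-At}{\sqrt T}\Big),\qquad\vartheta=1+\tanh .
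\]
The terms containing $A\varrho_n^-$ cancel, and for $T\le t\le2T$
\[
\frac d{dt}\int\zeta\vartheta\varrho_n+\frac{2A}{\sqrt T}\int\zeta\vartheta'\varrho_n^+\ls\frac{m_T}T+\mathsf d_n .
\]
Integrate over $[T,2T]$. The case of $\varrho_n^-$ is symmetric. The lemma follows with $m_{T,n}=C(m_T+\int_T^{2T}\mathsf d_n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PV}]
Split \eqref{rep} as $z_3=f+w+r$, where
\[
f=Pe^{tL_0}z_{0,3}+\int_0^{t/2}Pe^{(t-s)L_0}\na_h\cdot\mathcal F\,ds,\qquad w=K_t*z_{0,3}.
\]
We first bound $r$ in $L^\infty_vL^2_h$, using Lemma \ref{pre}. We have $\|\mathcal F\|_{L^\infty_vL^1_h}\ls\br t^{-9/8}$. So the remaining part of the $\mathcal F$-integral is $O(\br t^{-5/4})$ on $[0,t/2]$, by \eqref{wake}, and $O(\br t^{-9/8}\log(2+t))$ on $[t/2,t]$. For $\mathcal R$ use \eqref{Rb} with $q=1$. The choice $m=0$ on $[0,t/2]$ gives $\br t^{-5/4}$, and $m=1$ on $[t/2,t]$ gives $\br t^{-17/16}\log(2+t)$. Hence
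\begin{equation}\label{rb}
\|r\|_{L^\infty_vL^2_h}\ls\br t^{-1}\min\{1,D^{1/4}\}+\br t^{-21/20},
\end{equation}
which is integrable in time.

For $T\le t\le2T$ and $n\le x_3\le n+1$, \eqref{avg} gives
\begin{equation}\label{maj}
|f^\pm|+\sqrt T|\na_hf^\pm|\ls(\Gamma^*_T*\pi_{T,n})(x_h\pm Ate_2),\qquad|w|\ls\big(|K_t|+\sqrt T|\na_hK_t|\big)*\pi_{T,n},
\end{equation}
where $\Gamma_T^*=T^{-1}e^{-c|x_h|^2/T}$ and
\[
\sqrt T\,\pi_{T,n}(y)=\int_n^{n+\sqrt T}|z_0(y,x_3)|\,dx_3+\sum_\pm\int_0^\infty\sup_{n\le x_3\le n+1}|\mathcal F^\pm(s,y\mp Ase_2,x_3)|\,ds .
\]
The last integrand has $L^1_y$-norm at most $C(\Phi+\|\na_hU\|)(\|U\|+\|\p_3U\|)\ls\br s^{-17/16}$. Apply Hardy's inequality to $\|z_0(\cdot,x_3)\|_{L^1_h}\in L^2(\R)$. We conclude that $a_{T,n}=T^{1/4}\|\pi_{T,n}\|_{L^1}$ satisfies
\begin{equation}\label{aT}
\sup_n\sum_Ta_{T,n}^2<\infty .
\end{equation}

Now use \eqref{maj}, \eqref{wake}, Lemma \ref{flux} and the Cauchy--Schwarz inequality, covering $\R^2$ by discs or strips of size $\sqrt T$. With suprema and norms in $x_3$ taken over $(n,n+1)$,
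\begin{gather}
\int_T^{2T}\!\!\int_{\R^2}\sup_{x_3}\big(|f^\mp|+|w|\big)\ga_n^\pm\,dx_h\,dt\ls a_{T,n}\,m_{T,n}^{1/2},\label{b1}\\
\int_T^{2T}\big\|(|f^\mp|+\sqrt T|\na_hf^\mp|)\,g^\pm\big\|_{L^2(\R^2\times(n,n+1))}^2dt\ls T^{-2}m_{T,n}.\label{b2}
\end{gather}
By \eqref{aT}, $\sum_n(\sum_Ta_{T,n}m_{T,n}^{1/2})^2\ls\sum_{T,n}m_{T,n}<\infty$. Together with \eqref{rb} and Minkowski's inequality, this shows that
\[
x_3\mapsto\int_0^\infty\!\!\int_{\R^2}|z_3^\mp||g^\pm|\,dx_h\,dt\quad\text{belongs to }L^2(\R).
\]
Thus the interval $[0,t/2]$ contributes $O(\br t^{-1/2})$ to $S_{l-1}$.

On $[t/2,t]$, the part $f$ contributes $O(\br t^{-1/2})$ by \eqref{b2} and the Cauchy--Schwarz inequality in time. So does $w+r$, by \eqref{heat}, because $\|w+r\|_{L^\infty_vL^2_h}\ls\br t^{-1}$. Hence $S_k\ls\br t^{-1/2}$ for $k\le2$. Two applications of \eqref{Vi} now improve the rate of $V$ from $\frac14$ to $\frac38$ and then to $\frac12$.
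\end{proof}

\subsection{Horizontal derivatives}

\begin{lemma}
Estimate \eqref{dec} holds for $|\al|\le2$.
\end{lemma}

\begin{proof}
By \eqref{int} and Proposition \ref{PV}, it suffices to show that $W\ls t^{-3/2}$ for large $t$. Duhamel's formula from $t/2$ gives
\[
W(t)\ls t^{-3/2}+\int_{t/2}^t\big(\br{t-s}^{-1/2}\|\na_hN\|+e^{-c(t-s)}\|\na_h^2N\|\big)ds .
\]
By \eqref{int}, \eqref{z3} and $\|\na_hU\|_{L^4}^2\ls\|U\|_{L^\infty}W$,
\[
\|\na_hN\|\ls\big(V^{1/2}W^{1/2}+V^{3/4}W^{1/4}\big)W\ls t^{-5/8}W .
\]
Also
\[
\|\na_h^2N\|\ls\|\na U\|_{L^\infty}W+\|\na_hU\|_{L^6}\|\na\na_hU\|_{L^3}+\|U\|_{L^\infty}\|\na\na_h^2U\|.
\]
The first term is $o(1)W$ by interpolation. The second is $O(W^{13/12})$, because $\|\na_hU\|_{L^6}\ls W^{2/3}\|\p_3\na_hU\|^{1/3}\ls W^{5/6}$ and $\|\na\na_hU\|_{L^3}\ls W^{1/4}$. By \eqref{known}, the third is $O(t^{-11/12}W^{1/2})$, and $t^{-11/12}W^{1/2}\le t^{-1/3}W+t^{-3/2}$. Thus
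\[
W(t)\le Ct^{-3/2}+o(1)\sup_{[t/2,t]}W,
\]
which implies the claim.
\end{proof}

\begin{lemma}
Estimate \eqref{dec} holds for $|\al|=3$ and $j(\al)\ge1$.
\end{lemma}

\begin{proof}
Fix a large real number $T$ and work on $[T/8,T]$. Let $\bar\p=(\sqrt T\p_1,\sqrt T\p_2,\p_3)$ and $\|v\|_*^2=\sum_{|\be|\le2}\|\bar\p^\be v\|^2$. We know that $\|U\|_*\ls T^{-1/2}$. We must show that $Y=\|\na_hU\|_*$ satisfies $Y(T)\ls T^{-1}$. Put
\[
\mathsf n=T^{-1/2}+T^{1/2}Y,\qquad\mathsf b=\sum_\pm\|\na_hz_3^\mp\,\p_3^3z^\pm\| .
\]
By \eqref{z3}, $\mathsf b+\|z_3\|_{L^\infty}\ls T^{-5/4}$.

The norm $\|v\|_{H^2}+\|\na_hv\|_{H^2}$ controls $\|\na v\|_{L^\infty}$, by the Cauchy--Schwarz inequality in frequency. By the Sobolev and trace theorems it also controls $\|\na^2v\|_{L^2_vL^4_h}$ and $\|\na\na_hv\|_{L^\infty_vL^4_h}$. After horizontal rescaling these facts give, for $|\be|\le2$,
\[
\|[\bar\p^\be,z^\mp\cdot\na]z^\pm\|\ls\frac{\mathsf n}T,\qquad\|[\na_h\bar\p^\be,z^\mp\cdot\na]z^\pm\|\ls\frac{\mathsf n^2}T+\mathsf b,\qquad\|N\|_*\ls\frac{\mathsf n}T+T^{-5/4}.
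\]
The terms $\mathsf b$ and $T^{-5/4}$ account for the only products that contain $\p_3^3z$. In particular
\begin{equation}\label{Y}
Y'\ls Y^2+T^{-2}+\mathsf b .
\end{equation}

For small $\theta>0$ let $\mathcal E=\|U\|_*^2+Y^2-\theta\sum_{|\be|\le2}(\p_2\bar\p^\be u,\bar\p^\be b)$, which is comparable to $\|U\|_*^2+Y^2$. The bounds above and the computation of Lemma \ref{cross} give
\[
\mathcal E'+cY^2\ls T^{-2}+Y^3 .
\]
Since $Y^2\ls D\in L^1$, we have $\mathcal E\ls T^{-1}$ at some time in $[T/8,T/4]$. By continuity $Y$ stays small afterwards, and $\int_{T/4}^TY^2\ls T^{-1}$. Hence $\int_{T/4}^TY\ls1$, and $Y\ls T^{-1}$ at some time in $[T/2,T]$. By \eqref{Y} and Gronwall's inequality, it remains to prove that $\int_{T/2}^T\mathsf b\ls T^{-1}$.

We use $z_3=f+w+r$ again. The part $f$ is covered by \eqref{b2}, so it suffices to show that
\[
\int_{T/2}^T\|\na_h(w+r)\|_{L^\infty}dt\ls T^{-1}.
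\]
By \eqref{sol}, $\|\na_h(1-P)z_3\|_{L^\infty}\ls\|\na_h^3U\|\ls Y/T$, which is acceptable.

The function $w$, and the parts of $r$ coming from $s\le t/2$, were bounded by $Ct^{-1}$ through the $L^2_\xi$-norms of symbols with a factor $e^{-c|\xi|^2-ct\min\{1,|\xi|^2\}}$. Multiplying by $|\xi|$ and taking the $L^1_\xi$-norm instead gains $t^{-1}$. So their horizontal gradients are $O(T^{-2})$ in $L^\infty$.

Finally, \eqref{sol} bounds the horizontal gradient of the part coming from $s\ge t/2$ by
\[
C\int_{t/2}^t\br{t-s}^{-3/4}\|\na_h^2N\|_{L^2_vL^1_h}ds .
\]
Since $\|\na_h^mz_3\|_{L^\infty_vL^2_h}^2\ls\|\na_h^mU\|\|\na_h^{m+1}U\|$, Leibniz' rule gives $\|\na_h^2N\|_{L^2_vL^1_h}\ls T^{-9/4}(1+TY)$. The integral of the last display over $[T/2,T]$ is therefore $O(T^{1/4}\cdot T^{-5/4})$, as required.
\end{proof}

\subsection{The profile and the lower bounds}

We now have $\|N\|+\|N\|_{L^2_vL^1_h}+\|\mathcal F\|_{L^2_vL^1_h}\ls\br t^{-5/4}$. Let $v\in L^2\cap L^2_vL^1_h$ and fix $s$. Rescaling $\xi$ by $\sqrt t$, and using \eqref{wake} and dominated convergence, we get
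\[
t^{1/2}\Big\|(e^{(t-s)L}v)^\pm-\Gamma_t(x_h\pm Ate_2)\int v^\pm dx_h\Big\|\to0 .
\]
Under the same rescaling, the symbol of $\mathbb P$ converges almost everywhere to the projection onto horizontal vectors. Apply these facts to \eqref{Duh}, with $z_0=\mathbb Pz_0$. On $[0,t/2]$ use dominated convergence in $s$. The interval $[t/2,t]$ contributes $O(t^{-3/4})$. Since $\int N_h^\pm dx_h=\p_3\int\mathcal F^\pm dx_h$, the stated profile follows.

Suppose that $M^+\ne0$; the other case is symmetric. The functions $t\,u(t,\sqrt t\,y_h-Ate_2,y_3)$ converge weakly in $L^2$ to $\frac12\Gamma_1(y_h)(M^+(y_3),0)$, because the other wave escapes to infinity. The same holds for $b$. By lower semicontinuity,
\[
\liminf_{t\to\infty}t^{\frac{1+j(\al)}2}\min\{\|\p^\al u\|,\|\p^\al b\|\}\ge\tfrac12\|\p^\al(\Gamma_1M^+)\|>0 .
\]

If $M^+=M^-=0$, then $\int z_{0,h}^\pm dx_h$ are derivatives of $L^2(\R)$ functions. This is a linear condition on the data, and the following example shows that it can fail. Take $\chi\in C_c^\infty(\R^2)$ with integral one, and put
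\[
\phi=\frac{\arctan x_3}{1+x_3^2}\,\chi\Big(\frac{x_h}{\sqrt{1+x_3^2}}\Big),\qquad u_0=(\p_3\phi,0,-\p_1\phi),\qquad b_0=0 .
\]
These data lie in $H^3$ and satisfy \eqref{loc}. But $\int u_{0,1}dx_h=(1+x_3^2)^{-1}$ has no primitive in $L^2(\R)$. This completes the proof of Theorem \ref{T3}. \qed

\end{document}
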